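\documentclass[a4paper,11pt]{article}
\title{Induced Subdivisions of the Bull and of Necklaces:\\ Short Proofs and Better Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{}[section]
\newtheorem*{orderagain}{\ref{order}}
\newtheorem*{beadagain}{\ref{bead}}
\newcommand{\Forb}{{\rm Forb}^*}
\newcommand{\sm}{\smallsetminus}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Chudnovsky, Penev, Scott and Trotignon proved that the graphs with no induced subdivision of $H$ form a $\chi$-bounded class when $H$ is the paw, the bull, or a necklace. We give short elementary proofs of all three results, and improve two of the bounds. For the bull, $\omega^2$ becomes $\binom{\omega+1}{2}$, and the proof needs neither a decomposition theorem nor the strong perfect graph theorem. For a necklace, the bound is exponential in $\omega$, and we reduce its base to a linear function of the size of the necklace.
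\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\chi(G)$ and $\omega(G)$ denote the chromatic number and the clique number of a graph $G$. A class of graphs closed under induced subgraphs is {\em $\chi$-bounded by $f$} if each of its members satisfies $\chi(G)\leq f(\omega(G))$. An $H^*$ is a subdivision of the graph $H$, possibly $H$ itself, and $\Forb(H)$ consists of the graphs with no induced $H^*$.

Scott~\cite{scott} showed that $\Forb(H)$ is $\chi$-bounded when $H$ is a tree, and conjectured the same for all $H$. The conjecture is false in general~\cite{pawlik}, but Chudnovsky, Penev, Scott and Trotignon~\cite{cpst} established it for the paw, the bull and all necklaces, with explicit bounds. The $\chi$-boundedness of these classes also follows from the later theorem of Scott and Seymour on banana trees~\cite{banana}, which is much more general and much harder. Our aim is to obtain the bounds of~\cite{cpst}, or better ones, by direct arguments. The only result used without proof is Chv\'atal's elementary theorem on perfect orders (\ref{chvatal}). The structure theorems that serve as tools in~\cite{cpst} are not needed, and we do not reprove them.

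The {\em paw} is a triangle with one pendant edge. Section~\ref{sec:paw} derives the optimal bound of~\cite{cpst} for $\Forb(paw)$ in a few lines (see~\ref{paw}).

The {\em bull} is a triangle with pendant edges at two of its vertices. The bound $\chi\leq\omega^2$ for $\Forb(bull)$ is obtained in~\cite{cpst} from a decomposition by homogeneous sets and cut-vertices, which rests on a theorem of Chudnovsky and Safra~\cite{safra}, together with the strong perfect graph theorem, the replication lemma and an induction on weighted graphs. In section~\ref{sec:order}, we instead order the vertices and greedily select a set that meets all maximal cliques. In section~\ref{sec:bull}, we note that this set induces a perfect graph, and deduce that $\chi\leq\binom{\omega+1}{2}$ (see~\ref{bull}). The last step is the usual argument for perfect divisibility, a notion due to Ho\`ang~\cite{hoang}. Chudnovsky and Sivaraman~\cite{sivaraman} obtained the same bound in this way for bull-free graphs with no odd hole or no induced five-vertex path, using both~\cite{safra} and the strong perfect graph theorem.

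A {\em necklace} is a chain of paths, with $m_0,\dots,m_n$ edges, linked by $n$ triangles. In section~\ref{sec:necklaces}, we show that excluding its induced subdivisions forces
\[
\chi\leq(m_0+\dots+m_n+5n)^{\omega-1}
\]
(see~\ref{necklace}). The bound in~\cite{cpst} is $(2^{n+1}(m+3))^{\omega-1}$, where $m=\max_i m_i$. Ours is stronger, since $m_0+\dots+m_n+5n\leq(n+1)(m+5)<2^{n+1}(m+3)$, and for $n=0$ it is the bound of Gy\'arf\'as~\cite{gyarfas} for paths. We retain the plan of~\cite{cpst}, which extends the path argument of Gy\'arf\'as: the necklace is built from one end, while a connected set of large chromatic number is kept attached to the other end. What is new is the step that adds a cycle. In~\cite{cpst} it requires a case analysis of distance levels and loses half of the chromatic number. Here it is a short maximality argument with an additive loss.

It remains to fix some notation. The vertex-set of $G$ is $V_G$, and $\Gamma(v)$ is the set of neighbors of $v$. For $X\subseteq V_G$, we write $\chi(X)$ for $\chi(G[X])$, and we call $X$ {\em connected} if $G[X]$ is non-null and connected. The {\em components} of $X$ are its maximal connected subsets. Two sets are {\em anti-complete} if they are disjoint and no edge joins them. A vertex $v\notin X$ is {\em complete} to $X$ if $X\subseteq\Gamma(v)$, and {\em mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$. A {\em leaf at $c$} for an induced cycle (possibly a triangle) is a vertex outside the cycle whose only neighbor on it is $c$. An induced cycle and a leaf form a paw$^*$. An induced cycle and two non-adjacent leaves at distinct vertices form a bull$^*$.

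\section{Excluding Subdivisions of the Paw}
\label{sec:paw}

\begin{theorem}\label{paw}
Let $f(2)=3$, and let $f(k)=k$ for $k\neq2$. Then $\Forb(paw)$ is $\chi$-bounded by $f$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Then $G$ is connected and has minimum degree at least three.

(1) {\em If $B$ is connected and some neighbor $u$ of $v$ is anti-complete to $B$, then $v$ has at most one neighbor in $B$.}

Otherwise, $v$ and a shortest path in $G[B]$ between two neighbors of $v$ form an induced cycle with leaf $u$. This proves (1).

Since $\chi(G)>\omega(G)$, the graph $G$ is not complete multipartite. So for some vertex $u$, the set $V_G\sm(\Gamma(u)\cup\{u\})$ has a component $B$ with $|B|\geq2$. If $G[B]$ had an induced cycle, then by (1), the penultimate vertex of a shortest path from $u$ to that cycle would be a leaf for it. Hence $G[B]$ is a tree, and some $b\in B$ has exactly one neighbor $b'\in B$. The vertex $b$ has two further neighbors $v,v'$, both in $\Gamma(u)$, and by (1) neither is adjacent to $b'$. Now $b'$ is anti-complete to the connected set $\{u,v,v'\}$, in which $b$ has two neighbors. This contradicts (1).
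\end{proof}

\section{Ordering Bull$^*$-Free Graphs}
\label{sec:order}

This section is devoted to the following theorem.

\begin{theorem}\label{order}
For every non-null $G\in\Forb(bull)$, there are a linear order $<$ of $V_G$ and a set $X\subseteq V_G$ meeting every maximal clique of $G$, such that $G[X]$ has no induced path $p_1-p_2-p_3-p_4$ with $p_2<p_1$ and $p_3<p_4$.
\end{theorem}

We prove one lemma about neighborhoods (\ref{twins}), then construct $<$ and $X$ and record their properties (\ref{cells}), and finally combine the two. Part (a) of the first lemma is a familiar fact about bull-free graphs; see for instance~\cite{hajebi}.

\begin{theorem}\label{twins}
Let $G\in\Forb(bull)$, let $u,v$ be adjacent vertices, and let $B\subseteq V_G$ be anti-complete to $u$. Set $K=B\cap\Gamma(v)$.
\begin{itemize}
\item[(a)] Adjacent vertices of $K$ have the same neighbors in $B\sm K$.
\item[(b)] Let $P=p_1-p_2-p_3-p_4$ be an induced path in $G[B]$ whose only vertex in $K$ is $p_2$, and let $C$ be the component of $B\sm K$ containing $p_3$. Then every $w\in K\sm\{p_2\}$ with a neighbor in $C$ is adjacent to $p_2$.
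\end{itemize}
\end{theorem}
\begin{proof}
If $w,w'\in K$ are adjacent and $z\in B\sm K$ is adjacent to exactly one of them, then $\{u,v,w,w',z\}$ induces a bull. This proves (a).

For (b), suppose that $w$ is non-adjacent to $p_2$. Take a shortest path $r_1-\dots-r_t$ such that $r_1=w$, the vertices $r_2,\dots,r_t$ lie in $C$, and $r=r_t$ has a neighbor on $P$. Then $v-r_1-\dots-r_t$ is an induced path disjoint from $P$, and $r_1,\dots,r_{t-1}$ have no neighbors on $P$. Every induced path $Q$ from $r$ to $p_2$ in $G[V_P\cup\{r\}]$ closes this path into an induced cycle, for which $u$ is a leaf at $v$. As $G$ has no induced bull$^*$, no vertex of $P$ is a leaf for such a cycle.

If $r$ is adjacent to neither $p_1$ nor $p_2$, then $Q$ can be routed through $p_3$, and $p_1$ is a leaf. So one of $r-p_2$ and $r-p_1-p_2$ is a valid choice of $Q$. Since neither $p_3$ nor $p_4$ is a leaf for the resulting cycle, $r$ is adjacent to $p_3$ and not to $p_4$. If $r$ is non-adjacent to $p_2$, then the choice $Q=r-p_3-p_2$ makes $p_4$ a leaf. Thus $r$ is adjacent to $p_2$, and so $t\geq2$. But then $\{r_{t-1},r,p_2,p_3,p_4\}$ induces a bull.
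\end{proof}

We build the order by partition refinement, in the manner of lexicographic breadth-first search~\cite{rtl} but with a different choice of pivots. (Search orders were related to midpoints of four-vertex paths by Jamison and Olariu~\cite{jo}.) We maintain an ordered partition of $V_G$ into {\em cells}, starting with the single cell $V_G$. As long as some cell has more than one vertex, let $B$ be the first such cell. The earlier cells are singletons, so their vertices are already linearly ordered; we say that these vertices {\em precede} $B$. We split $B$ as follows, omitting empty sets.
\begin{itemize}
\item {\bf Rule 1.} If some vertex preceding $B$ is mixed on $B$, let $v$ be the last one. Replace $B$ by $B\cap\Gamma(v)$ and $B\sm\Gamma(v)$, in this order.
\item {\bf Rule 2.} Otherwise, choose any $v\in B$. Replace $B$ by $\{v\}$, $B\cap\Gamma(v)$ and $B\sm(\Gamma(v)\cup\{v\})$, in this order.
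\end{itemize}
In both cases $v$ is the {\em pivot}. The process ends with a linear order $<$. From now on, a cell means any set that was a cell at some stage. Cells are intervals of $<$, any two are nested or disjoint, and a vertex precedes a cell when it is smaller than all its members.

To define $X$, scan the vertices in increasing order. Say that $c$ {\em shields} $y$ if $c\in X$, $c<y$, and $c$ is adjacent to $y$ and to every other neighbor of $y$ that is smaller than $y$. Put $y$ in $X$ exactly when no vertex shields it.

\begin{theorem}\label{cells}
For every non-null graph $G$, this construction has the following properties.
\begin{itemize}
\item[(a)] $X$ meets every maximal clique.
\item[(b)] For every cell $B$, there is a set $A$, connected or empty, and anti-complete to $B$, such that every vertex that precedes $B$ and is mixed on $B$ has a neighbor in $A$.
\item[(c)] If $B$ is split by Rule~2 with pivot $v$, then $B\cap\Gamma(v)$ is disjoint from $X$.
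\end{itemize}
\end{theorem}
\begin{proof}
(a) The largest vertex of a maximal clique is either in $X$ or shielded, and a vertex shielding it belongs to the clique, by maximality.

(b) For $V_G$, take $A=\emptyset$. Suppose that $A$ works for $B$, and that $B$ is split with pivot $v$. Under Rule~1, $v$ has a neighbor in $A$; so $A$ works for $B\cap\Gamma(v)$, and $A\cup\{v\}$ works for $B\sm\Gamma(v)$. Under Rule~2, $\emptyset$ works for the first two new cells, and $\{v\}$ works for the third.

(c) Let $S$ be the set of vertices that precede $B$ and have a neighbor in $B$. They are all complete to $B$. Let $y\in B\cap\Gamma(v)$; its smaller neighbors lie in $S\cup\{v\}\cup(B\cap\Gamma(v))$. If $v\in X$, then $v$ shields $y$. If not, some $c$ shields $v$. Then $c\in S$, and $c$ is complete to $(S\sm\{c\})\cup B$, so $c$ shields $y$.
\end{proof}

We return to the theorem stated at the start of the section.

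\begin{orderagain}
For every non-null $G\in\Forb(bull)$, there are a linear order $<$ of $V_G$ and a set $X\subseteq V_G$ meeting every maximal clique of $G$, such that $G[X]$ has no induced path $p_1-p_2-p_3-p_4$ with $p_2<p_1$ and $p_3<p_4$.
\end{orderagain}
\begin{proof}
Take $<$ and $X$ as above, and suppose that $G[X]$ has such a path $P$. Let $B$ be the smallest cell including $V_P$, let $v$ be its pivot, and let $A$ be given by \ref{cells}(b). If $B$ were split by Rule~2, then $v$ would have no neighbor on $P$, by \ref{cells}(c), and $V_P$ would lie in the third new cell. So Rule~1 was used, and $v$ is mixed on $V_P$. In particular, $v$ has a neighbor in $A$, and \ref{twins} applies to $v$ and $B$. Set $K=B\cap\Gamma(v)$.

By \ref{twins}(a), no two consecutive vertices of $P$ lie in $K$. Since $K$ comes before $B\sm K$, and $p_2<p_1$ and $p_3<p_4$, it follows that $p_1,p_4\notin K$. By symmetry, we may assume that $V_P\cap K=\{p_2\}$. Then $p_2<p_3$, and $p_2$ does not shield $p_3$, because $p_3\in X$. Hence there is a vertex $s<p_3$, different from $p_2$, that is adjacent to $p_3$ and not to $p_2$.

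Suppose first that $s$ precedes $B$. Then $s$ has a neighbor $a\in A$. By \ref{twins}(a) applied to $a$, $s$ and $B$, the vertex $s$ is non-adjacent to $p_4$. It is also non-adjacent to $p_1$, or else the cycle $s-p_1-p_2-p_3-s$ has leaves $a$ and $p_4$. Now a shortest path from $v$ to $s$ with interior in $A$, together with $p_3$ and $p_2$, forms an induced cycle with leaves $p_1$ and $p_4$. This is a bull$^*$, a contradiction.

So $s\in B$. Let $C$ be the component of $B\sm K$ containing $p_3$. By \ref{twins}(b), $s\notin K$, and so $s\in C$. Let $B'\subseteq B\sm K$ be the smallest cell including $C$. Since $p_2$ precedes $B'$ and is mixed on $C$, the cell $B'$ is split by Rule~1, and its pivot $w$ satisfies $w\geq p_2$. Thus $w\in B$. By the choice of $B'$, the vertex $w$ is mixed on $C$, and therefore $w\in K$. Both parts of \ref{twins} together show that $w$ has the same neighbors in $C$ as $p_2$. So $w$ is adjacent to $p_3$ and not to $s$, and Rule~1 places $p_3$ before $s$. This contradicts $s<p_3$.
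\end{proof}

\section{Coloring Bull$^*$-Free Graphs}
\label{sec:bull}

Recall that a graph is {\em perfect} if $\chi=\omega$ holds for each of its induced subgraphs. We use the following classical result, whose proof is a short analysis of greedy coloring.

\begin{theorem}[Chv\'atal~\cite{chvatal}]\label{chvatal}
If a graph has a linear order $\prec$ of its vertices with no induced path $p_1-p_2-p_3-p_4$ such that $p_1\prec p_2$ and $p_4\prec p_3$, then it is perfect.
\end{theorem}

\begin{theorem}\label{bull}
Every $G\in\Forb(bull)$ satisfies $\chi(G)\leq\binom{\omega(G)+1}{2}\leq\omega(G)^2$.
\end{theorem}
\begin{proof}
We use induction on $k=\omega(G)$, the case $k=0$ being trivial. Take $<$ and $X$ from \ref{order}. By \ref{chvatal} applied to the reverse of $<$, we have $\chi(X)\leq k$. As $X$ meets every maximal clique, $\omega(G\sm X)\leq k-1$. Hence $\chi(G)\leq k+\binom{k}{2}=\binom{k+1}{2}$.
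\end{proof}

\section{Necklaces}
\label{sec:necklaces}

Let $n\geq0$ and $m_0,\dots,m_n\geq1$ be integers. Take disjoint paths $P_0,\dots,P_n$, where $P_i$ has $m_i$ edges and has ends $a_i$ and $b_i$. For $1\leq i\leq n$, add the edge $b_{i-1}a_i$ and a new vertex adjacent to $b_{i-1}$ and $a_i$. The result is the {\em $(m_0,\dots,m_n)$-necklace}.

As in~\cite{cpst}, the {\em local chromatic number} $\chi_l(G)$ is the maximum of $\chi(\Gamma(v))$ over all $v\in V_G$. A {\em bead from $x$ to $y$} is a set of vertices inducing the union of a cycle through $y$ and a path, possibly of length zero, that starts at $x$ and meets the cycle only in its last vertex, this vertex being different from $y$. A set $Y$ {\em hangs from} a set $H$ {\em at} $y$ if $Y$ is connected and disjoint from $H$, and $y$ is the unique vertex of $H$ with a neighbor in $Y$. Throughout the section, $\alpha\geq1$ and $\beta\geq0$ are integers. The following lemma is the heart of the matter.

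\begin{theorem}\label{bead}
Let $\chi_l(G)\leq\alpha$, let $B\subseteq V_G$ be connected with $\chi(B)>\beta+5\alpha$, and let $x\notin B$ have a neighbor in $B$. Then there are a bead $H\subseteq B\cup\{x\}$ from $x$ to some vertex $y$, and a set $Y\subseteq B$ with $\chi(Y)>\beta$ that hangs from $H$ at $y$.
\end{theorem}

We postpone its proof, and first deduce the bound for necklaces. For this we also need the basic step of the argument of Gy\'arf\'as~\cite{gyarfas}.

\begin{theorem}\label{step}
Let $\chi_l(G)\leq\alpha$, and let $B,Z\subseteq V_G$. Suppose that $B$ is connected, that some vertex of $B$ has a neighbor in $Z$, and that $\chi(B)>\beta+|Z|\alpha$. Then there are a connected set $Y\subseteq B$ with $\chi(Y)>\beta$, no vertex of which has a neighbor in $Z$, and a vertex $z\in B\sm Y$ with neighbors in both $Y$ and $Z$.
\end{theorem}
\begin{proof}
Delete from $B$ the vertices with a neighbor in $Z$, and let $Y$ be a component of the remainder with largest chromatic number. Then $\chi(Y)>\beta$. Since $B$ is connected, some deleted vertex $z$ has a neighbor in $Y$.
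\end{proof}

\begin{theorem}\label{necklace}
If $G$ has no induced subdivision of the $(m_0,\dots,m_n)$-necklace, then $\chi(G)\leq(m_0+\dots+m_n+5n)^{\omega(G)-1}$.
\end{theorem}
\begin{proof}
Set $L=m_0+\dots+m_n+5n$. We use induction on $k=\omega(G)$, and may assume that $k\geq2$ and that $G$ is connected. By induction, $\chi_l(G)\leq\alpha$, where $\alpha=L^{k-2}$. Suppose that $\chi(G)>L\alpha$. Choose a vertex $x$ and a component $B$ of $V_G\sm\{x\}$ with $\chi(B)>(L-1)\alpha$, and set $N=\{x\}$.

We now enlarge $N$, always keeping a set $B$ that hangs from $N$ at a vertex $x$. There are two moves.
\begin{itemize}
\item {\em Add an edge:} apply \ref{step} with $Z=\{x\}$, and replace $(N,x,B)$ by $(N\cup\{z\},z,Y)$. The lower bound on $\chi(B)$ drops by $\alpha$.
\item {\em Add a bead:} apply \ref{bead}, and replace $(N,x,B)$ by $(N\cup H,y,Y)$. The lower bound on $\chi(B)$ drops by $5\alpha$.
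\end{itemize}
In either move the new vertices come from $B$, so they have no neighbors in $N\sm\{x\}$. Add $m_0$ edges, a bead, $m_1$ edges, a bead, and so on, ending with the $n$th bead and $m_n-1$ edges. The total drop is $(L-1)\alpha$, so all these moves are possible. Finally, add to $N$ a neighbor of $x$ in $B$. Then $G[N]$ is a subdivision of the necklace, a contradiction.
\end{proof}

It remains to prove the lemma. The idea is that, in the absence of a suitable bead, we can keep coloring neighborhoods from two palettes of $\alpha$ colors each, until what is left has chromatic number at most $\beta+3\alpha$.

\begin{beadagain}
Let $\chi_l(G)\leq\alpha$, let $B\subseteq V_G$ be connected with $\chi(B)>\beta+5\alpha$, and let $x\notin B$ have a neighbor in $B$. Then there are a bead $H\subseteq B\cup\{x\}$ from $x$ to some vertex $y$, and a set $Y\subseteq B$ with $\chi(Y)>\beta$ that hangs from $H$ at $y$.
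\end{beadagain}
\begin{proof}
We may assume that $V_G=B\cup\{x\}$. Suppose that the conclusion fails. A {\em rooted tree} is a set that contains $x$ and induces a tree. A connected set is {\em large} if its chromatic number exceeds $\beta+3\alpha$.

(1) {\em Let $T$ be a rooted tree, and let $Y$ be connected and anti-complete to $T$, with $\chi(Y)>\beta$. Then every vertex $y$ with a neighbor in $Y$ has at most one neighbor in $T$.}

Otherwise, take the two neighbors of $y$ in $T$ that are closest to $x$ in $G[T]$, breaking ties arbitrarily. The paths of $G[T]$ from $x$ to these two vertices, together with $y$, form a bead from $x$ to $y$, and $Y$ hangs from it at $y$. This proves (1).

(2) {\em Let $T$ be a rooted tree, and let $Y$ be large and anti-complete to $T$. If distinct vertices $v,s$ both have neighbors in $T$, and have a common neighbor $w\in Y$, then they are adjacent.}

Suppose not, and set $Z=\{v,w,s\}$. By (1), each of $v,s$ has exactly one neighbor in $T$. So $G[T\cup Z]$ has a unique cycle, this cycle passes through all of $Z$, and deleting any one vertex of $Z$ from $T\cup Z$ leaves a rooted tree. By \ref{step}, there are a connected set $Y'\subseteq Y$ anti-complete to $Z$, with $\chi(Y')>\beta$, and a vertex $z\in Y$ with neighbors in both $Y'$ and $Z$. Any two vertices of $Z$ lie in a rooted tree anti-complete to $Y'$, so by (1), $z$ has a unique neighbor $y\in Z$. The cycle and the path of $G[T]$ from $x$ to it now form a bead from $x$ to $y$, and $Y'\cup\{z\}$ hangs from it at $y$. This proves (2).

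Let $\partial Y$ denote the set of vertices outside $Y$ with a neighbor in $Y$. Call a pair $(R_0,R_1)$ of disjoint subsets of $B$ {\em good} if $\chi(R_0),\chi(R_1)\leq\alpha$, and every large component $Y$ of $B\sm(R_0\cup R_1)$ satisfies the following:
\begin{itemize}
\item[(i)] some rooted tree is anti-complete to $Y$ and contains a neighbor of every vertex of $\partial Y$;
\item[(ii)] $R_0\cap\partial Y$ is anti-complete to $R_1\cap\partial Y$.
\end{itemize}
The pair $(\Gamma(x),\emptyset)$ is good, with rooted tree $\{x\}$. Choose a good pair with $R_0\cup R_1$ maximal. Since $\chi(B)>\beta+5\alpha$, the set $B\sm(R_0\cup R_1)$ has a large component $Y$; let $T$ be as in (i). The set $\partial Y$ is non-empty and does not contain $x$, so by symmetry we may assume that it contains a vertex $v\in R_0$. Set $D=Y\cap\Gamma(v)$. By (2):

(3) {\em Every vertex of $\partial Y$ with a neighbor in $D$ is equal or adjacent to $v$.}

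We claim that $(R_0,R_1\cup D)$ is good. By (3) and (ii), $D$ is anti-complete to $R_1$, and so $\chi(R_1\cup D)\leq\alpha$. Components other than $Y$ are unaffected, so it suffices to check (i) and (ii) for a large component $Y'$ of $Y\sm D$. By (1), $T\cup\{v\}$ is a rooted tree. It is anti-complete to $Y'$, and $\partial Y'\subseteq\partial Y\cup D$, so (i) holds. Now let $s\in R_0\cap\partial Y'$. Then $s\neq v$ and $s\in\partial Y$, so $s$ has a neighbor in $T$. By (1) applied to $T\cup\{v\}$ and $Y'$, the vertex $s$ is non-adjacent to $v$, and by (3) it has no neighbor in $D$. Together with (ii) for $Y$, this gives (ii) for $Y'$.

Thus $(R_0,R_1\cup D)$ is good. Since $D\neq\emptyset$, this contradicts the maximality of $R_0\cup R_1$.
\end{proof}

\end{document}
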